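\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\F{\mathbb F}\def\A{\mathbb A}
\def\scre{\mathscr E}\def\scrw{\mathscr W}\def\scra{\mathscr A}
\def\scro{\mathscr O}\def\scrr{\mathscr R}
\def\call{\mathcal L}\def\rbar{\overline\rho}\def\qpbar{\overline{\Q}_p}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Ad{\mathrm{Ad}}
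\def\Sel{\mathrm{Sel}}\def\Hom{\mathrm{Hom}}
\DeclareMathOperator{\val}{val}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[The refined halo conjecture and adjoint $\mathcal L$-invariants]{The refined halo conjecture and adjoint $\mathcal L$-invariants of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field in which an odd prime $p$ splits completely, and let $\scre$ be the eigenvariety of a totally definite quaternion algebra over $F$. We disprove the refined halo conjecture of Ren and Zhao, for every $F\neq\Q$ and every such $p\geq 7$. We show that two weaker statements hold near the boundary of weight space. Slopes are proportional to the valuations of the weight parameters on average over a fiber, and non-ordinary $U_v$-eigenvalues form a system of parameters in characteristic $p$. From the second statement we deduce that the Greenberg--Benois adjoint $\call$-invariant is generically non-zero on every totally non-ordinary component of $\scre$. A separate argument gives the same conclusion for components containing a form that is Steinberg at all but at most one $p$-adic place.
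\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $d$, and let $p$ be an odd prime that splits into $d$ places $v_1,\dots,v_d$ of $F$. An eigenvariety of Hilbert modular forms with trivial central character has dimension $d$. It carries two natural $d$-tuples of functions, the weight parameters $T_1,\dots,T_d$ and the eigenvalues $a_1,\dots,a_d$ of the operators $U_{v_i}$. This article concerns two problems about the second tuple:
\begin{enumerate}[label=(\roman*)]
\item whether the valuation of $a_i$ is proportional to that of $T_i$ near the boundary of weight space, and
\item whether $a_1,\dots,a_d$ are analytically independent.
\end{enumerate}
A positive answer to (i) was conjectured by Ren and Zhao \cite{RZ}, and we show that the answer is negative. Problem (ii) is the generic form of the non-vanishing conjecture for adjoint $\call$-invariants. We solve it for all totally non-ordinary families and for certain other families, but not for every Hida family.

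\subsection{Context}
Coleman and Mazur asked how slopes on the eigencurve behave near the boundary of weight space \cite{CM}. Buzzard and Kilford gave a complete answer for $p=2$ and tame level one \cite{BK}, and Liu, Wan, and Xiao treated definite quaternion algebras over $\Q$ \cite{LWX}. Close enough to the boundary, the curve breaks into pieces that are finite over weight space. The ratio $\val(a_p)/\val(T)$ is constant on each piece, and these constants form finitely many arithmetic progressions.

For Hilbert modular forms, Johansson and Newton obtained such a decomposition when the weight varies at one place only \cite{JN}. Ren and Zhao allowed all the weights to vary. They proved that the eigenvariety breaks into finite pieces over the region where $0<\val(T_i)<1$ for all $i$, and that on each piece $\val(a_i)/\val(T_i)$ lies in an explicit bounded interval. They then proposed the following refinement, for a totally definite quaternion algebra $D$ over $F$ that is split at $p$ and an arbitrary tame level.

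\begin{conjecture}[Ren--Zhao {\cite[\S1.3]{RZ}}]
If $r<1$ is sufficiently close to $1$, there are sequences of rational numbers $\Sigma_i=\{\alpha_{i,0}\leq\alpha_{i,1}\leq\cdots\}$ with the following property. The part of the eigenvariety where $|T_i|>r$ for all $i$ is a disjoint union of spaces $\mathscr X_\alpha$, indexed by $\alpha\in\prod_i\Sigma_i$ and finite over that region of weight space, such that
\[
\val(a_i)=(p-1)\,\alpha_i\val(T_i)\quad\text{on }\mathscr X_\alpha .
\]
Moreover, each $\Sigma_i$ is a finite union of arithmetic progressions.
\end{conjecture}

The second problem comes from trivial zeros. The $p$-adic $L$-function of the adjoint representation of a Hilbert eigenform is expected to have a trivial zero of order $d$. The leading term involves an $\call$-invariant, defined by Greenberg in the ordinary case and by Benois in general, and this invariant is conjectured to be non-zero \cite{Gre,Ben}. Hida expressed it as the Jacobian determinant of the $\log a_i$ with respect to the weights \cite{Hid04,Hid09}. For formulas in finite slope, see Mok \cite{Mok} and Rosso \cite{Ros}.

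When $F=\Q$, generic non-vanishing in a family says only that $a_p$ is not constant. This was observed by Hida \cite{Hid04}, and it follows from the complex absolute values of the classical eigenvalues. When $d>1$ those absolute values do not suffice, because they cannot detect a $p$-adic analytic relation among the $a_i$. The only general non-CM case we know in the literature is that of a family through an elliptic curve with multiplicative reduction at every $v_i$. There the $\call$-invariant is computed by Tate periods \cite{Hid09}, and it is non-zero by the transcendence theorem of \cite{BDGP}.

\subsection{Main results}
Fix $D$ as above. Let $\scre$ be its reduced eigenvariety with trivial central character and tame level $K^p$. Our first result settles the conjecture of Ren and Zhao.

\begin{maintheorem}[Theorem \ref{thm:counter}]\label{intro:counter}
Assume $d\geq2$ and $p\geq7$. There is a tame level with the following property. For every $j\geq1$, with $\theta=1/(p^{j-1}(p-1))$, there is a sequence of classical points $x_n\in\scre$ such that
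\[
\val T_1(x_n)=\theta,\qquad 0<\val T_i(x_n)\leq\theta\ \text{ for all } i,\qquad 0<\val a_1(x_n)\longrightarrow0 .
\]
In particular, the refined halo conjecture is false for $D$.
\end{maintheorem}

Indeed, the conjecture would give a positive lower bound for the positive values of $\val(a_1)/\val(T_1)$ near the boundary. The proportionality does hold after averaging over a fiber of the weight map (Proposition \ref{prop:average}).

In the remaining results, $p$ is any odd prime that splits completely and the tame level is arbitrary. We call an irreducible component of $\scre$ \emph{totally non-ordinary} if every $a_i$ has positive valuation on it.

\begin{maintheorem}[Theorems \ref{thm:nonord} and \ref{thm:steinberg}]\label{intro:indep}
Let $Z$ be an irreducible component of $\scre$. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item The component $Z$ is totally non-ordinary.
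\item The component $Z$ contains a classical point that is Steinberg at $d-1$ of the places $v_i$, and $d\geq 2$.
\end{enumerate}
Then $a_1,\dots,a_d$ are analytically independent on $Z$.
\end{maintheorem}

Case (b) includes Hida families. It makes no assumption on the Fontaine--Mazur invariants of the Steinberg point, and its proof uses no transcendence theory.

In \S\ref{subsec:Linv} we single out the \emph{very classical} points of $\scre$. They are crystalline points of small slope, and they are Zariski dense in every component.

\begin{maincorollary}[Theorem \ref{thm:Linv}]\label{intro:Linv}
Let $Z$ be as in Theorem \ref{intro:indep}. There is a dense Zariski open subspace of $Z$ such that the adjoint $\call$-invariant is defined and non-zero at each of its very classical points.
\end{maincorollary}

\subsection{Outline of the proofs}

\subsubsection{The counterexample}
We start with a mod $p$ representation that is supersingular at $v_1$ and ordinary at the other $p$-adic places. We deform it with the weight varying at $v_2$ only. The trace $b$ of the crystalline Frobenius at $v_1$ is then a non-unit in the deformation ring. Using the auxiliary primes of Ramakrishna \cite{Ram}, we arrange that this ring is exactly $\Z_p[[b]]$. The slope at $v_1$ therefore tends to zero as the weight at $v_2$ approaches the boundary. A congruence argument shows that this persists when the other weights are moved close to the boundary and then held fixed.

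\subsubsection{Analytic independence}
On a boundary piece of a totally non-ordinary component, the theorem of Ren and Zhao implies that $a_i$ is a non-unit dividing a power of $T_i$. So the $a_i$ form a system of parameters on a component of the special fiber of a suitable formal model. Their differentials may well vanish in characteristic $p$. We get around this by completing along that component, where we obtain a finite extension of $p$-adically complete fields of characteristic zero.

In the Steinberg case, $a_i$ is constant on the divisor obtained by fixing the weight at $v_i$. This allows an induction on the number of weights that vary.

\subsection{Notations}
We fix an isomorphism $\qpbar\simeq\C$, and normalize the valuation on $\qpbar$ by $\val(p)=1$. The $p$-adic cyclotomic character is $\varepsilon$. We write $h^0$ for the dimension of $H^0$. The letters $w$ and $\mathfrak q$ denote finite places of $F$. Rigid spaces are over $\Q_p$, and we extend scalars finitely when working near a given point. Irreducible components carry their reduced structure.

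\section{The eigenvariety}\label{sec:eigen}

This section collects the known properties of $\scre$ that we use.

\subsection{Weights and classical points}
Let $G=D^\times/F^\times$, viewed as an algebraic group over $F$. Fix a compact open subgroup $K^p\subseteq(D\otimes_\Q\A_f^p)^\times$. Shrinking $K^p$ only adds components to the eigenvariety, so we assume that $G(F)$ acts freely on $G(\A_{F,f})/K^p\prod_i\GL_2(\Z_p)$.

The weight space $\scrw$ parametrizes continuous characters $\kappa=(\kappa_i)$ of $(\Z_p^\times)^d$. It is a finite union of open polydiscs with coordinates $T_i=\kappa_i(1+p)-1$. A weight is \emph{classical} if $\kappa_i(z)=z^{m_i}\chi_i(z)$ with integers $m_i\geq0$ and characters $\chi_i$ of finite order. It is \emph{algebraic} if, in addition, each $\chi_i$ is trivial. The corresponding Hilbert modular forms have weight $(2m_i+2)_i$.

We let $\scre\to\scrw$ be the reduced locus of trivial central character in Buzzard's eigenvariety for $D^\times$ \cite[Part III]{Buz}. Its points are the finite slope eigensystems in overconvergent automorphic forms on $G$. The normalized $U_{v_i}$-eigenvalue is a function $a_i\in\scro(\scre)^\times$ with $|a_i|\leq1$. The following facts are standard.

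\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The space $\scre$ is equidimensional of dimension $d$. The image of each irreducible component is Zariski open in $\scrw$. Each point has arbitrarily small affinoid neighborhoods that are finite over closed polydiscs in $\scrw$. See \cite{Buz} and \cite[\S6]{Che}.
\item\label{E2} A point of classical weight is classical if $\val(a_i)<2m_i+1$ for every $i$. Indeed, the theta operator at $v_i$ divides the $U_{v_i}$-eigenvalue by $p^{2m_i+1}$, so it must kill the eigenform.
\item\label{E3} A classical point $x$ comes from an automorphic representation $\pi_x$ of $G$. The number $p^{-m_i}a_i(x)$ is an eigenvalue of the usual operator $U_{v_i}$ on the unitary representation $\pi_{x,v_i}$. Its complex absolute value is therefore at least $1$.
\item\label{E4} There is a two-dimensional Galois pseudocharacter on $\scre$ with determinant $\varepsilon$ \cite[\S7]{Che}. If $x$ is classical and $\pi_x$ is infinite-dimensional, its specialization $\rho_x$ is absolutely irreducible and satisfies local-global compatibility at all finite places \cite{Ski}. In a neighborhood of such a point, the pseudocharacter is the trace of a family of representations.
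\end{enumerate}

A classical point $x$ is \emph{Steinberg at $v_i$} if $\pi_{x,v_i}$ is an unramified twist of the Steinberg representation. In that case $\chi_i=1$ and $a_i(x)^2=p^{2m_i}$.

\begin{definition}
Let $X$ be a reduced irreducible rigid space. Functions $f_1,\dots,f_n\in\scro(X)$ are \emph{analytically independent} if $df_1\wedge\dots\wedge df_n$ is not identically zero on the smooth locus of $X$.
\end{definition}

\subsection{The theorem of Ren and Zhao}
Fix a connected component of $\scrw$. Let $\scra$ be the open polyannulus in it defined by $0<\val(T_i)<1$ for all $i$. On the locus of trivial central character, our parameters $T_i$ have the same valuations as those of \cite{RZ}. We need only the following part of the main theorem of that paper.

\begin{theorem}[Ren--Zhao {\cite[\S1]{RZ}}]\label{thm:RZ}
The space $\scre|_\scra$ is a disjoint union of rigid spaces that are finite over $\scra$. For each of them there is an integer $C\geq1$ such that $\val(a_i)\leq C\val(T_i)$ at every point and for every $i$.
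\end{theorem}

\section{A counterexample to the refined halo conjecture}\label{sec:counter}

Throughout this section, $d\geq2$ and $p\geq7$. We construct a deformation ring in \S\ref{subsec:residual}--\ref{subsec:global}, extract automorphic forms from it in \S\ref{subsec:modular}, and move their weights toward the boundary in \S\ref{subsec:move}.

\subsection{The residual representation and its local deformations}\label{subsec:residual}
Choose an elliptic curve $E$ over $F$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item It has good reduction at each $v_i$, with trace of Frobenius $0$ at $v_1$ and $2$ at $v_2,\dots,v_d$.
\item At each finite place where $D$ ramifies, it has multiplicative reduction and its minimal discriminant has valuation one.
\item For $\ell=3$ and $\ell=p$, the image of Galois in $\mathrm{Aut}(E[\ell])$ contains $\SL_2(\F_\ell)$.
\end{enumerate}
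Conditions (a) and (b) are non-empty open conditions on the Weierstrass coefficients at finitely many places. Condition (c) holds outside a thin set. So $E$ exists, by \cite[\S3.5]{Ser}. It is modular by (c) and \cite[Theorem 3]{FLS}.

Let $\rbar$ be the representation on $E[p]$. Since $p$ is unramified in $F$, its image is $\GL_2(\F_p)$. Put $V=\Ad^0\rbar$, and let $S$ be the set of places that divide $p$ or the conductor of $E$. All deformations below have determinant $\varepsilon$. If a deformation condition at $w$ has tangent space $L_w\subseteq H^1(F_w,V)$, we call $\dim L_w-h^0(F_w,V)$ its \emph{excess}. We use the following formally smooth conditions.

\smallskip
\emph{At $w\in S$ not dividing $p$.} We take the minimally ramified deformations, which have excess $0$ \cite[\S2.4.4]{CHT}. They have the same conductor as $\rbar$. If $D$ ramifies at $w$, then by (b) inertia acts on them unipotently and non-trivially.

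\smallskip
\emph{At $v_1$.} Here $\rbar$ is absolutely irreducible, and we consider finite flat deformations. The Fontaine--Laffaille module of such a deformation has a basis $e_1,e_2$, unique up to a common scalar, for which $e_1$ spans $\mathrm{Fil}^1$ and
\[
\varphi_1(e_1)=e_2,\qquad \varphi(e_2)=-e_1+be_2 .
\]
The parameter $b$ is an arbitrary element of the maximal ideal. So the flat deformation ring is $\Z_p[[b]]$, and $b$ is the trace of the crystalline Frobenius. The flat condition has excess $1$. The subcondition $b=0$ has excess $0$.

\smallskip
\emph{At $v_i$ for $i\geq2$.} Here $\rbar$ has an unramified quotient $\overline\psi$ sending Frobenius to $2$, and so $\overline\psi{}^2\neq1$. A deformation is \emph{nearly ordinary} if it is conjugate to
\[
\begin{pmatrix}\varepsilon\psi^{-1}&*\\0&\psi\end{pmatrix}
\]
with $\psi$ lifting $\overline\psi$. It is \emph{ordinary} if $\psi$ is also unramified. Let $\mathfrak b\subseteq V$ be the upper triangular subalgebra. Both of its constituents have vanishing $H^2$, and $H^0(F_{v_i},V/\mathfrak b)=0$. It follows that both conditions are formally smooth. By the local Euler characteristic formula, their excesses are $2$ and $1$, respectively. Since $\overline\psi{}^2\neq1$, ordinary deformations are finite flat. For the same reason, a nearly ordinary lift to $\qpbar$ is potentially Barsotti--Tate whenever $\psi$ has finite order on inertia.

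\subsection{A global deformation ring}\label{subsec:global}
Call a place $\mathfrak q\notin S$ \emph{auxiliary} if $\rbar(\mathrm{Frob}_{\mathfrak q})$ is conjugate to $\smallmat2001$. At such a place we take the deformations conjugate to $\smallmat{\varepsilon}{*}{0}{1}$. This condition is formally smooth of excess $0$. The space $H^1(F_{\mathfrak q},V)$ has dimension two, and it is the direct sum of $L_{\mathfrak q}$ and the line of unramified classes. The Chebotarev argument in the next proof is Ramakrishna's \cite{Ram}; see also \cite[\S1]{Tay}.

\begin{proposition}\label{prop:ring}
There is a finite set $Q$ of auxiliary places with the following property. Let $R$ classify the deformations of $\rbar$ that are unramified outside $S\cup Q$, flat at $v_1$, nearly ordinary at $v_2$, ordinary at $v_3,\dots,v_d$, and as specified above at the other places of $S\cup Q$. Then restriction to $v_1$ gives an isomorphism $\Z_p[[b]]\simeq R$.
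\end{proposition}

\begin{proof}
First impose the stronger condition $b=0$ at $v_1$. Write $\Sel_Q$ and $\Sel_Q^*$ for the resulting Selmer group and dual Selmer group. The excesses add up to $0+2+(d-2)=d$. Each of the $d$ real places contributes $-1$ to the Greenberg--Wiles formula, and $V$ and $V(1)$ have no global invariants. Hence
\[
\dim\Sel_Q=\dim\Sel_Q^*\quad\text{for every }Q.
\]
Suppose these groups are non-zero. Choose non-zero classes $\xi\in\Sel_Q$ and $\phi\in\Sel_Q^*$.

Let $F'$ be the field cut out by $\rbar$, which contains $\mu_p$. The $\GL_2(\F_p)$-modules $V$ and $V(1)$ are irreducible and non-isomorphic. Their first cohomology groups vanish because $p\geq7$. Therefore $(\xi,\phi)$ restricts to a surjection $\mathrm{Gal}(\overline F/F')\to V\oplus V(1)$. The matrix $\smallmat2001$ has the eigenvalue $1$ on both $V$ and $V(1)$. By the Chebotarev density theorem, there is thus an auxiliary place $\mathfrak q\notin Q$ at which both $\xi$ and $\phi$ have non-zero restriction.

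Let $\xi'\in\Sel_{Q\cup\{\mathfrak q\}}$. By global reciprocity, $\xi'$ pairs trivially with $\phi$ at $\mathfrak q$. The restriction of $\phi$ spans the unramified line in $H^1(F_{\mathfrak q},V(1))$, so $\xi'$ is unramified at $\mathfrak q$. Its restriction also lies in $L_{\mathfrak q}$, and hence is zero. So $\Sel_{Q\cup\{\mathfrak q\}}$ is a subspace of $\Sel_Q$ that does not contain $\xi$. After finitely many steps we have $\Sel_Q=\Sel_Q^*=0$.

Now relax the condition at $v_1$ to the flat one. The dual Selmer group is still zero, so $R$ is formally smooth over $\Z_p$. Its relative dimension is one, by the Greenberg--Wiles formula. The map on tangent spaces induced by $\Z_p[[b]]\to R$ has kernel $\Sel_Q=0$. So $\Z_p[[b]]\to R$ is surjective, and hence an isomorphism.
\end{proof}

\subsection{Automorphic points}\label{subsec:modular}
We use two consequences of Kisin's patching theorem for Barsotti--Tate representations. Both apply because $\rbar$ has large image and comes from the modular elliptic curve $E$.

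\begin{theorem}\label{thm:kisin}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\rho$ be a lift of $\rbar$ to $\qpbar$ with determinant $\varepsilon$, ramified at finitely many places. Assume that $\rho$ is potentially Barsotti--Tate at every $v_i$, and potentially ordinary exactly at $v_2,\dots,v_d$. Then $\rho$ arises from a Hilbert eigenform of parallel weight two.
\item Consider deformations of $\rbar$ with determinant $\varepsilon$ that are unramified outside a finite set, flat at every $v_i$, and on a prescribed irreducible component of the local deformation space at each other place of that set. Their universal ring is finite over $\Z_p$.
\end{enumerate}
\end{theorem}

For (i), see \cite[Theorem 3.5.5]{Kis} and \cite{Gee06}. For (ii), see \cite[\S3.1]{Gee11}, which follows the method of Khare and Wintenberger \cite[\S10]{KW}.

Put $\theta_n=1/(p^{n-1}(p-1))$. This is the valuation of $\zeta-1$ when $\zeta$ is a root of unity of order $p^n$.

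\begin{proposition}\label{prop:family}
There are a tame level $K^p$, an integer $\mu\geq1$, and classical points $y_n\in\scre$ for $n\geq1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The weight of $y_n$ is $(1,\chi_n,1,\dots,1)$, where $\chi_n$ has order $p^n$.
\item We have $\val a_1(y_n)=\theta_n/\mu$, and $\val a_i(y_n)=0$ for $i\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be the universal quotient character at $v_2$, viewed as a character of $\Q_p^\times$ by class field theory. Set $t=\psi(1+p)-1$, an element of the maximal ideal of $R=\Z_p[[b]]$. The ring $R/(t)$ classifies those deformations that are ordinary at $v_2$. They are flat at every $v_i$, so $R/(t)$ is finite over $\Z_p$ by Theorem \ref{thm:kisin}(ii). Therefore
\begin{equation}\label{eqn:t}
t\equiv ub^\mu\pmod p
\end{equation}
for some $\mu\geq1$ and $u\in R^\times$.

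Let $\zeta$ have order $p^n$. By Weierstrass preparation, the equation $t(b)=\zeta-1$ has a root $b_n$ in the open unit disc. Since $\theta_n<1$, the congruence \eqref{eqn:t} gives $\val(b_n)=\theta_n/\mu$.

At the point $b_n$, the restriction of $\psi$ to $\Z_p^\times$ has order $p^n$. By Theorem \ref{thm:kisin}(i), the corresponding representation comes from a cuspidal representation $\pi_n$ of parallel weight two and trivial central character. We read off its local components from local-global compatibility. Its conductor away from $p$ is bounded independently of $n$. It is an unramified twist of Steinberg at each finite place where $D$ ramifies. So $\pi_n$ transfers to $G$, with a tame level independent of $n$.

At $v_3,\dots,v_d$ the representation $\pi_n$ is unramified and ordinary. At $v_2$ it is a nearly ordinary principal series, whose ordinary vector has a weight $\chi_n$ of order $p^n$. At $v_1$ it is unramified, with Hecke polynomial $X^2-b_nX+p$. Since $\val(b_n)<1/2$, this polynomial has a root of valuation $\val(b_n)$. These refinements define $y_n$.
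\end{proof}

\subsection{Moving the remaining weights}\label{subsec:move}
The points $y_n$ have $T_i=0$ for $i\neq2$, so they are not in the boundary region. We now replace them by congruent points that are.

\begin{theorem}\label{thm:counter}
Let $K^p$ be as in Proposition \ref{prop:family}, and fix $j\geq1$. For all sufficiently large $n$, there is a classical point $x_n\in\scre$ such that $\val T_2(x_n)=\theta_n$, such that $\val T_i(x_n)=\theta_j$ for $i\neq2$, and such that
\[
0<\val a_1(x_n)\leq\theta_n .
\]
\end{theorem}

\begin{proof}
Fix a character $\eta$ of $\Z_p^\times$ of order $p^j$. We compare the two weights
\[
\kappa=(1,\chi_n,1,\dots,1),\qquad\kappa'=(\eta,\chi_n,\eta,\dots,\eta).
\]
Let $\scro$ be the ring of integers of a large enough finite extension of $\Q_p$. Let $I\subseteq\GL_2(\Z_p)^d$ be the product of the groups $\Gamma_0(p^{c_i})$. Here $c_i=j+1$ for $i\neq2$, and $c_2\geq n+1$ is large enough that $y_n$ occurs in level $I$. We view $\kappa$ and $\kappa'$ as characters of $I$ through the ratio of the diagonal entries. Define
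\[
S_\kappa=\{f:G(F)\backslash G(\A_{F,f})/K^p\to\scro\ \mid\ f(gk)=\kappa(k)f(g)\text{ for }k\in I\},
\]
and define $S_{\kappa'}$ in the same way. Let $M$ and $M'$ be their direct summands cut out by the ordinary projector of $U_{v_2}\cdots U_{v_d}$.

The two characters agree modulo the ideal $\mathfrak a\subseteq\scro$ of elements of valuation at least $\theta_j$. By our assumption on $K^p$, forming $S_\kappa$ commutes with reduction of the coefficients. So there is a Hecke-equivariant isomorphism
\begin{equation}\label{eqn:cong}
M/\mathfrak aM\simeq M'/\mathfrak aM' .
\end{equation}
Modulo the maximal ideal of $\scro$, the character $\kappa$ is trivial, and $U_{v_2}^{c_2-1}$ lowers the level at $v_2$ to $\Gamma_0(p)$. Hence the rank of $M$ is bounded by a number $N$ that depends on $j$ but not on $n$. Take $n$ so large that $N\theta_n<\theta_j$.

Write
\[
\det(1-XU_{v_1}\mid M)=\sum_k\gamma_kX^k,\qquad\det(1-XU_{v_1}\mid M')=\sum_k\gamma'_kX^k .
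\]
Let $k_0$ be the number of unit eigenvalues of $U_{v_1}$ on $M$. The point $y_n$ occurs in $M$, so the least positive slope $s$ on $M$ satisfies $s\leq\theta_n$. If its multiplicity is $h$, then
\[
\val(\gamma_{k_0+h})=hs\leq N\theta_n<\theta_j .
\]
By \eqref{eqn:cong}, we have $\gamma_k\equiv\gamma'_k\bmod\mathfrak a$ for all $k$. Thus $\gamma'_{k_0}$ is a unit, $\gamma'_k$ is a non-unit for $k>k_0$, and $\val(\gamma'_{k_0+h})=hs$. The Newton polygon for $M'$ therefore has a slope in the interval $(0,s]$.

Choose a simultaneous Hecke eigenvector in $M'\otimes\qpbar$ with this $U_{v_1}$-slope. Its other $U_{v_i}$-eigenvalues are units. So it has finite slope and defines the required point $x_n$, of weight $\kappa'$.
\end{proof}

Given $r<1$, choose $j$ with $p^{-\theta_j}>r$. For large $n$, the points $x_n$ then lie in the region where $|T_i|>r$ for all $i$. The ratios $\val a_1(x_n)/\val T_1(x_n)$ are positive and tend to zero. A non-decreasing sequence $\Sigma_1$ cannot have arbitrarily small positive terms. This completes the proof of Theorem \ref{intro:counter}.

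\section{Hecke eigenvalues near the boundary}\label{sec:boundary}

We return to an arbitrary odd, totally split $p$ and an arbitrary tame level. In this section we build a formal model for a boundary piece of $\scre$. We use it to prove the averaged form of the refined halo formula and case (a) of Theorem \ref{intro:indep}.

\subsection{A formal model}\label{subsec:model}
A function on $\scra$ is a Laurent series $f=\sum_{k\in\Z^d}c_kT^k$. For $s\in(0,1)^d$, its Gauss valuation is
\[
\val_s(f)=\min_k\bigl(\val(c_k)+k\cdot s\bigr).
\]
So $f$ is bounded by $1$ exactly when $\val(c_k)\geq\sum_i\max(0,-k_i)$ for all $k$. The ring of such functions is the complete noetherian local domain
\[
A=\Z_p[[T_1,\dots,T_d,S_1,\dots,S_d]]/(T_1S_1-p,\dots,T_dS_d-p).
\]
The ideal $\mathfrak p=(S_1,\dots,S_d)$ is prime, and $A/\mathfrak p=\F_p[[T_1,\dots,T_d]]$. The localization $A_{\mathfrak p}$ is a discrete valuation ring with uniformizer $p$.

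Let $Y$ be an irreducible component of $\scre|_\scra$. By Theorem \ref{thm:RZ} and \ref{E1}, the map $Y\to\scra$ is finite and surjective. Let $n$ be its generic degree. The push-forward of $\scro_Y$ is torsion-free on the smooth space $\scra$, and so it is locally free outside a subspace of codimension at least two. By the Riemann extension theorem, each $f\in\scro(Y)$ has a characteristic polynomial of degree $n$ with coefficients in $\scro(\scra)$. If $|f|\leq1$, then these coefficients lie in $A$. In particular, $f$ is integral over $A$ and its norm $\mathrm N(f)$ lies in $A$.

With $C$ as in Theorem \ref{thm:RZ}, the functions $a_i$ and $T_i^C/a_i$ are bounded by $1$ on $Y$. Therefore
\[
B=A[a_1,\dots,a_d,\ T_1^C/a_1,\dots,T_d^C/a_d]\subseteq\scro(Y)
\]
is finite over $A$. It is a domain because $Y$ is reduced and irreducible. Since $A$ is complete and local, so is $B$.

\begin{proposition}\label{prop:average}
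For each $i$, there is an integer $k_i\geq0$ such that $\mathrm N(a_i)\in T_i^{k_i}A^\times$. Thus the mean of $\val(a_i)$ over any fiber of $Y\to\scra$, counted with multiplicity, is $(k_i/n)\val(T_i)$.
\end{proposition}

\begin{proof}
Put $f=\mathrm N(a_i)$ and $g=\mathrm N(T_i^C/a_i)$. These lie in $A$, and $fg=T_i^{Cn}$. The functions $s\mapsto\val_s(f)$ and $s\mapsto\val_s(g)$ are concave and non-negative, and their sum is $Cns_i$. So both are affine, and both tend to zero with $s_i$. It follows that $\val_s(f)=k_is_i$ for an integer $k_i\geq0$. Then $f/T_i^{k_i}$ and its inverse have all Gauss valuations equal to zero, so both lie in $A$.
\end{proof}

\subsection{Totally non-ordinary components}
The power-bounded functions on $\scre$ form a compact ring \cite[Lemma 7.2.11]{BC}, so the sequence $a_i^{k!}$ converges to an idempotent. A component is therefore totally non-ordinary as soon as all the $a_i$ have positive valuation at one of its points.

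\begin{theorem}\label{thm:nonord}
If $Z$ is a totally non-ordinary irreducible component of $\scre$, then $a_1,\dots,a_d$ are analytically independent on $Z$.
\end{theorem}

\begin{proof}
By \ref{E1}, the image of $Z$ meets the polyannulus $\scra$ in its component of $\scrw$. Let $Y$ be an irreducible component of $Z|_\scra$, and form $B$ as in \S\ref{subsec:model}. Every element of $B$ is bounded by $1$ on $Y$, while $|a_i|<1$. So each $a_i$ lies in the maximal ideal $\mathfrak m$ of $B$. We obtain a local homomorphism
\[
P=\Z_p[[X_1,\dots,X_d]]\longrightarrow B,\qquad X_i\longmapsto a_i .
\]

\emph{Step 1: a system of parameters.} Choose a prime $\mathfrak P$ of $B$ above $\mathfrak p$. The ring $B/\mathfrak P$ is a finite extension of $\F_p[[T_1,\dots,T_d]]$. So it is a complete local domain of dimension $d$ with finite residue field. Since $T_i^C\in a_iB$, its quotient by $(a_1,\dots,a_d)$ is finite. Hence $P/pP\to B/\mathfrak P$ is a finite map. It is injective because both rings are domains of dimension $d$. In particular, the preimage of $\mathfrak P$ in $P$ is $(p)$.

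\emph{Step 2: completion.} Let $\widehat P$ and $\widehat B$ be the completions of the local rings $P_{(p)}$ and $B_{\mathfrak P}$. The ring $\widehat P$ is a complete discrete valuation ring with uniformizer $p$. The ring $B_{\mathfrak P}$ is a one-dimensional domain, so $B_{\mathfrak P}/pB_{\mathfrak P}$ is artinian. By Step 1, its residue field is finite over that of $\widehat P$. Nakayama's lemma for complete modules now shows that $\widehat B$ is finite over $\widehat P$.

The ring $B$ is excellent, so $\widehat B$ is reduced. Therefore $\widehat B[1/p]$ is a finite product of finite extensions of the field $\widehat P[1/p]$. These extensions are separable, since the characteristic is zero. Note also that $B\to\widehat B[1/p]$ is injective.

\emph{Step 3: derivations.} The operators $\partial_j=T_j\,\partial/\partial T_j$ are $\Z_p$-linear derivations of $A$. They extend uniquely to the fraction field $K$ of $B$. By differentiating minimal polynomials, one sees that these extensions agree with the analytic derivatives on a dense open subspace of $Y$. So it suffices to prove that $\det(\partial_ja_i)\neq0$ in $K$.

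Suppose the determinant is zero. Then there is a derivation $\partial=\sum_jf_j\partial_j$, with the $f_j\in K$ not all zero, such that $\partial a_i=0$ for all $i$. As $B$ is a finite $A$-module, we may clear denominators and assume that $\partial B\subseteq B$.

We have $\partial(\mathfrak m^k)\subseteq\mathfrak m^{k-1}$. So $\partial$ is $\mathfrak m$-adically continuous, and it kills the image of $P$. In the same way, $\partial$ extends to a continuous derivation of $\widehat B$ that kills the image of $\widehat P$. By the separability in Step 2, it vanishes on $\widehat B[1/p]$, and hence on $B$. But then $f_jT_j=\partial T_j=0$ for every $j$, which is a contradiction.
\end{proof}

\section{Components with a Steinberg point}\label{sec:steinberg}

Here we prove case (b) of Theorem \ref{intro:indep}. The argument takes place in a neighborhood of the Steinberg point, and it does not use Theorem \ref{thm:RZ}.

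\subsection{Restriction to a divisor}

\begin{lemma}\label{lem:divisor}
Let $X$ be a reduced irreducible affinoid of dimension $n$, and let $X'\subseteq X$ be an irreducible closed subspace of dimension $n-1$. Let $f_1,\dots,f_n\in\scro(X)$. Assume that $f_1$ vanishes on $X'$ but not on all of $X$, and that $f_2,\dots,f_n$ are analytically independent on $X'$. Then $f_1,\dots,f_n$ are analytically independent on $X$.
\end{lemma}

\begin{proof}
Replace $X$ by its normalization, and $X'$ by a component of its preimage that dominates it. The hypotheses are preserved, since a finite surjection in characteristic zero is generically \'etale. Now $X$ is smooth in codimension one.

Choose a general point of $X'$ and a local equation $z$ for $X'$ there. Then $z,f_2,\dots,f_n$ are local coordinates on $X$. Moreover, $f_1=uz^e$ with $u$ a unit and $e\geq1$. In these coordinates,
\[
\frac{\partial f_1}{\partial z}=z^{e-1}\Bigl(eu+z\frac{\partial u}{\partial z}\Bigr)\neq0 .\qedhere
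\]
\end{proof}

\subsection{Induction on the weights}

\begin{theorem}\label{thm:steinberg}
Assume $d\geq2$. Let $Z$ be an irreducible component of $\scre$ containing a classical point $x$ that is Steinberg at $v_1,\dots,v_{d-1}$. Then $a_1,\dots,a_d$ are analytically independent on $Z$.
\end{theorem}

\begin{proof}
Let $(m_i)$ be the exponents in the weight of $x$. By \ref{E1} and \ref{E4}, there is an affinoid neighborhood $U$ of $x$ that is finite over a polydisc $\Omega$ and carries a family of Galois representations. We may also assume that each $\val(a_i)$ is constant on $U$.

Let $X_0$ be an irreducible component of $U$ that contains $x$ and lies in $Z$. For $1\leq i\leq d-1$, let $X_i$ be an irreducible component through $x$ of the zero locus of $T_i-T_i(x)$ in $X_{i-1}$. By the principal ideal theorem, $X_i$ has dimension $d-i$. It is finite and surjective over the polydisc $\Omega_i\subseteq\Omega$ on which $T_1,\dots,T_i$ take the same values as at $x$.

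For $0\leq i\leq d-1$, consider the classical weights in $\Omega_i$ whose exponents at $v_{i+1},\dots,v_d$ all exceed a large constant. They are Zariski dense in $\Omega_i$, so the points above them are Zariski dense in $X_i$. For $j\leq i$ we have $\val(a_j)=m_j<2m_j+1$. So these points are classical, by \ref{E2}. By \ref{E3}, the complex absolute value of $a_{i+1}$ is unbounded on them. We conclude that
\begin{equation}\label{eqn:nonconstant}
a_{i+1}\text{ takes infinitely many values on }X_i\qquad(0\leq i\leq d-1).
\end{equation}

Next we claim that
\begin{equation}\label{eqn:constant}
a_i^2=p^{2m_i}\text{ on }X_i\qquad(1\leq i\leq d-1).
\end{equation}
If not, the classical points $y$ with $a_i(y)^2\neq p^{2m_i}$ are Zariski dense in $X_i$. For such $y$, the representation $\pi_{y,v_i}$ has an Iwahori-fixed vector and is not a twist of Steinberg. It is therefore unramified. So $\rho_y$ is crystalline at $v_i$, with Hodge--Tate weights independent of $y$. In a family over a reduced affinoid, the locus of crystalline points with weights in a fixed interval is Zariski closed \cite[Th\'eor\`eme B]{BeCo}. Hence $\rho_x$ is crystalline at $v_i$. This contradicts local-global compatibility, because $x$ is Steinberg there. The claim follows.

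We now show, by descending induction on $i$, that $a_{i+1},\dots,a_d$ are analytically independent on $X_i$. On the curve $X_{d-1}$ this follows from \eqref{eqn:nonconstant}. To pass from $X_i$ to $X_{i-1}$, apply Lemma \ref{lem:divisor} with $f_1=a_i^2-p^{2m_i}$. This function vanishes on $X_i$ by \eqref{eqn:constant}, and it is non-zero on $X_{i-1}$ by \eqref{eqn:nonconstant}. The case $i=0$ is the theorem.
\end{proof}

\section{Adjoint \texorpdfstring{$\call$}{L}-invariants}\label{sec:Linv}

It remains to translate analytic independence into Corollary \ref{intro:Linv}. The Jacobian formula below is not new; compare \cite{Hid09,Ros}. We derive it in order to fix the hypotheses and normalizations.

\subsection{The Jacobian formula}\label{subsec:Linv}

\begin{definition}
A point $x\in\scre$ is \emph{very classical} if it has algebraic weight $(m_i)$ and $\val a_i(x)<m_i$ for all $i$.
\end{definition}

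By \ref{E1} and \ref{E2}, these points are classical and Zariski dense in every component. Let $x$ be one of them, with coefficient field $L$. The slope condition forces $m_i>0$ and excludes Steinberg components. So $\rho_x$ is irreducible, and it is crystalline at each $v_i$. Its refinement is non-critical, and its two Frobenius slopes differ by more than $1$.

Let $\scrr$ be the Robba ring over $L$. The refinement gives a triangulation of $D_{\mathrm{rig}}(\rho_x|_{v_i})$, with submodule $\scrr(\varepsilon\delta_i)$ and quotient $\scrr(\delta_i^{-1})$. Here $\delta_i$ is the character of $\Q_p^\times$ given by
\begin{equation}\label{eqn:delta}
\delta_i(p)=a_i,\qquad\delta_i|_{\Z_p^\times}=\kappa_i .
\end{equation}
Because the refinement is regular and non-critical, this triangulation extends to a neighborhood of $x$, with the same formula for its parameters \cite[\S5]{Liu}.

Assume that $\pi_x$ does not have complex multiplication, and put $W=\Ad^0\rho_x$. Newton and Thorne proved that $H^1_f(F,W)=0$ \cite[Theorem B]{NT}. By the Greenberg--Wiles formula, $H^1_f(F,W(1))=0$ as well. On each $D_{\mathrm{cris}}(W|_{v_i})$, the eigenvalue $1$ of Frobenius is simple, and $p^{-1}$ is not an eigenvalue. So the hypotheses of \cite[\S2]{Ben} are satisfied, and the $\call$-invariant $\call(x)$ of $W$ is defined for the given refinement.

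We recall the definition. Let $\mathfrak b_i\subseteq D_{\mathrm{rig}}(W|_{v_i})$ consist of the endomorphisms that preserve the triangulation. Their action on the submodule defines a map $\mathfrak b_i\to\scrr$. Let $H\subseteq H^1(F,W)$ be the space of classes whose restriction to each $v_i$ lies in $H^1(\mathfrak b_i)$. No condition is needed away from $p$, where $H^1=H^1_f$ because the local components of $\pi_x$ transfer to generic representations. A class $\xi\in H$ has images
\[
\xi_i\in H^1(\scrr)=\Hom_{\mathrm{cont}}(\Q_p^\times,L).
\]
Define two maps $H\to L^d$ by
\[
\mathbf f(\xi)=\bigl(\xi_i(p)\bigr)_i,\qquad\mathbf c(\xi)=\bigl(\xi_i(1+p)/\log(1+p)\bigr)_i .
\]
The map $\mathbf c$ is an isomorphism. Up to a sign that depends on conventions, $\call(x)=\det(\mathbf f\circ\mathbf c^{-1})$.

The functions $m_i=\log(1+T_i)/\log(1+p)$ are local coordinates on $\scrw$. At algebraic weights they take the values already denoted by $m_i$.

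\begin{proposition}\label{prop:jacobian}
Let $Z$ be an irreducible component of $\scre$. Let $x\in Z$ be a very classical point without complex multiplication, at which $Z\to\scrw$ is \'etale. Then
\[
\call(x)=\pm\det\Bigl(\frac1{a_i}\frac{\partial a_i}{\partial m_j}(x)\Bigr)_{i,j}.
\]
\end{proposition}

\begin{proof}
The tangent vector $\partial/\partial m_j$ to $Z$ at $x$ gives a first-order deformation of $\rho_x$ with constant determinant. It is trianguline at each $v_i$, with parameters given by \eqref{eqn:delta}. So it defines a class $\xi^{(j)}\in H$, and $\xi^{(j)}_i=\delta_i^{-1}\,\partial\delta_i/\partial m_j$. It follows that $\mathbf c(\xi^{(j)})$ is the $j$-th standard basis vector, and that $\mathbf f(\xi^{(j)})$ is the $j$-th column of the displayed matrix.
\end{proof}

\subsection{Generic non-vanishing}

\begin{theorem}\label{thm:Linv}
Let $Z$ satisfy the hypotheses of Theorem \ref{thm:nonord} or of Theorem \ref{thm:steinberg}. There is a dense Zariski open subspace $Z^\circ\subseteq Z$ such that $\call(x)$ is defined and non-zero for every very classical $x\in Z^\circ$.
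\end{theorem}

\begin{proof}
We first check that the very classical points with complex multiplication are not Zariski dense in $Z$. At such a point, each $v_i$ is unramified in the CM field. If $v_i$ splits, then the two slopes at $v_i$ are $0$ and $2m_i+1$. If $v_i$ is inert, then both are $m_i+\frac12$. So a totally non-ordinary component has no such points.

Now suppose that $Z$ has a Steinberg point. The possible CM fields are unramified at the finite places outside the tame level, so there are finitely many of them. If the points in question were dense, then the pseudocharacter on $Z$ would vanish off the Galois group of one of these fields. The Steinberg point would then have complex multiplication, which is impossible.

Remove from $Z$ the Zariski closure of these points. Remove also the singular locus and the ramification loci of the two maps
\[
Z\longrightarrow\scrw,\qquad(a_1,\dots,a_d):Z\longrightarrow\mathbb G_m^d .
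\]
The first ramification locus is nowhere dense by \ref{E1}. The second is nowhere dense by Theorem \ref{thm:nonord} or Theorem \ref{thm:steinberg}. Let $Z^\circ$ be what remains. Both maps are \'etale on $Z^\circ$, so Proposition \ref{prop:jacobian} gives the result.
\end{proof}

\subsection{Final remarks}

\begin{remark}
In Theorem \ref{thm:counter}, the weight at $v_2$ approaches the boundary while the other weights stay fixed. So the theorem does not conflict with the one-variable results of \cite{JN}. It does not address a version of the refined conjecture in which the ratios $\val(T_i)/\val(T_j)$ are held fixed. The construction also adds auxiliary places to the level, and we make no claim about a prescribed tame level or about $p=3,5$.
\end{remark}

\begin{remark}
Theorem \ref{thm:Linv} leaves open the components that are ordinary at some $v_i$ and have no point as in Theorem \ref{thm:steinberg}. In particular, we do not prove generic non-vanishing for every Hida family. On an ordinary component $a_i$ is a unit, so the divisibility used in Step 1 of the proof of Theorem \ref{thm:nonord} carries no information. Nor do our arguments decide whether the $\call$-invariant is non-zero at a given classical point.
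\end{remark}

\end{document}
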